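\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\bn}{\bar\nu}
\newcommand{\bmu}{\bar\mu}

\title{Multi-scaling of moments under arbitrary mean reversion:\\ classification and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic volatility models whose squared volatility is a stationary solution of $dV_t=-f(V_t)dt+dL_t$. Here $L$ is any subordinator, and $f$ is any nonnegative locally Lipschitz function vanishing at $0$. We find all cases in which the moments of the increments obey a non-diffusive power law in small time, for an interval of orders. Apart from one degenerate scaling function, this happens if and only if the L\'evy measure and the stationary law have tails $x^{-\alpha+o(1)}$ and $x^{-\beta+o(1)}$ with $\beta>\max(1,\alpha)$. The scaling function always consists of two linear pieces. For nondecreasing $f$ we also obtain the exact asymptotics of every moment, with no regular variation assumption.
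\end{abstract}

\section{Introduction}

Over short time lags, the low moments of financial returns scale like those of Brownian motion, while the high moments do not \cite{Gha,DiM}. For a process $(X_t)_{t\ge0}$ with stationary increments, this effect is measured by the \emph{scaling function}
\begin{equation}\label{ms}
A(q):=\limsup_{h\downarrow0}\frac{\log\E\left(|X_{t+h}-X_t|^q\right)}{\log h},\qquad q>0 .
\end{equation}
Diffusive scaling means $A(q)=q/2$. One speaks of \emph{multi-scaling} when $-\infty<A(q)<q/2$ on an open interval.

Multifractal models \cite{CF} produce strictly concave scaling functions, by running a Brownian motion with a singular clock. Andreoli, Caravenna, Dai Pra and Posta \cite{ACDP} obtained $A(q)=\min(q/2,Dq+1)$, with $0<D<1/2$, in a stochastic volatility model whose volatility jumps to infinity at Poisson times. That model is explicit enough to yield the exact asymptotics of the moments, and also those of the implied volatility \cite{CC}.

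Dai Pra and Pigato \cite{DP} then considered the models
\begin{equation}\label{model}
dX_t=\sqrt{V_t}\,dB_t,\qquad dV_t=-f(V_t)\,dt+dL_t ,
\end{equation}
where $L$ is a subordinator with L\'evy measure $\nu$, and $V$ is stationary with marginal law $\mu$. They assume that $f$ is increasing and regularly varying with index $\gamma>1$, that the tail of $\nu$ is regularly varying with index $-\alpha<0$, and that $\alpha+\gamma>2$. Their main theorem shows that \eqref{ms} is a limit, and computes it, for all $q\ge1$ except at most two critical values. They attribute multi-scaling to the fact that $\mu$ has a lighter tail than $\nu$. Tails and moments of processes like $V$ are studied in \cite{SG} and, more recently, in \cite{KP,BMS}. For the scaling function of \eqref{model}, however, we know of no result more general than that of \cite{DP}. In particular, it leaves open whether other choices of $f$ and $\nu$ give other scaling functions, for instance curved ones.

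We answer this question without any assumption on the growth or monotonicity of $f$, or on $\nu$. If the tails of $\nu$ and $\mu$ are $x^{-\alpha+o(1)}$ and $x^{-\beta+o(1)}$ with $\beta>\max(1,\alpha)$, then \eqref{ms} is a limit for all $q$, and
\[
A(q)=\frac q2-\frac{(q/2-\beta)^+}{\beta-\alpha}
\]
as long as the moments are finite. Our main result is the converse. Multi-scaling with a true limit in \eqref{ms} \emph{forces} both tails to be of this form, unless $A$ is the degenerate function $\min(q/2,1)$. So the mechanism identified in \cite{DP} is the only nondegenerate one, and a curved scaling law is impossible.

For nondecreasing $f$ we turn this criterion into a necessary and sufficient condition on $f$ and $\nu$. We also determine every moment up to a factor $1+o(1)$, whether or not \eqref{ms} is a limit. In the setting of \cite{DP} this gives the constants and the behavior at both critical values. For a non-monotone $f$ such that \eqref{ms} is not a limit, we give no formula.

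Section 2 collects facts valid for any stationary volatility. The classification is proved in Section 3, and the exact asymptotics in Section 4.

\section{Scaling functions of stochastic volatility models}

In this section $(V_t)_{t\ge0}$ is any stationary, nonnegative, c\`adl\`ag process with $\P(V_0>0)>0$, and $dX_t=\sqrt{V_t}\,dB_t$ for an independent Brownian motion $B$. Set
\[
I_h:=\int_0^hV_t\,dt,\qquad M_p(h):=\E(I_h^p).
\]
Given $V$, the increments of $X$ are Gaussian, so
\begin{equation}\label{gauss}
\E\left(|X_{t+h}-X_t|^q\right)=\E(|B_1|^q)\,M_{q/2}(h).
\end{equation}
We therefore work with $p=q/2$ and $\zeta(p):=A(2p)$. The letter $C$ denotes constants independent of $h$, and $\sim$ means that the ratio tends to $1$.

\begin{proposition}\label{basic}
Let $p>0$. Then $M_p(h)$ is finite for all $h>0$ or for none, and
\[
\liminf_{h\downarrow0}h^{-p}M_p(h)\ge\E(V_0^p).
\]
Moreover, for $h\le1$,
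\[
M_p(h)\le h^pM_p(2)\quad(p\le1),\qquad
M_p(h)\le\min\{h^p\,\E(V_0^p),\,2hM_p(1)\}\quad(p\ge1).
\]
In particular, if $M_p$ is finite, all limit points of $\log M_p(h)/\log h$ lie in $[\min(p,1),p]$.
\end{proposition}

\begin{proof}
The variable $I_{nh}$ is a sum of $n$ nonnegative variables distributed as $I_h$. Hence $M_p(h)\le M_p(nh)\le n^{p+1}M_p(h)$, which proves the first claim. The second is Fatou's lemma, since $I_h/h\to V_0$.

For $p\le1$, concavity gives $M_p(nh)\ge n^pM_p(h)$, and we take $n=\lceil1/h\rceil$. For $p\ge1$, superadditivity gives $M_p(nh)\ge nM_p(h)$, and we take $n=\lfloor1/h\rfloor$. The remaining bound is Jensen's inequality.
\end{proof}

\begin{definition}
\emph{Regular multi-scaling} occurs if, for all $q$ in some nonempty open interval, the $\limsup$ in \eqref{ms} is a limit and $-\infty<A(q)<q/2$.
\end{definition}

On such an interval $\E(|X_{t+h}-X_t|^q)=h^{A(q)+o(1)}$. Proposition \ref{basic} gives $q>2$ and $A\ge1$ there, and $A$ is concave there by H\"older's inequality.

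The next lemma locates the event that carries a moment. It is the tilting argument of the G\"artner--Ellis theorem \cite{DZ}. Large deviations were applied to scaling functions in this spirit in \cite{GLT}.

\begin{lemma}\label{tilt}
Suppose that $\zeta$ is a finite limit in a neighborhood of $p$, and is differentiable at $p$. Put $\theta:=\zeta'(p)$ and $\kappa:=\zeta(p)-p\theta$. For every $\e>0$, the event $\mathcal E_h:=\{h^{\theta+\e}\le I_h\le h^{\theta-\e}\}$ satisfies
\begin{equation}\label{PE}
\P(\mathcal E_h)\ge h^{\kappa+p\e+o(1)} .
\end{equation}
In particular $\kappa\ge0$.
\end{lemma}

\begin{proof}
For small $s>0$,
\begin{align*}
\E\left(I_h^p;\,I_h>h^{\theta-\e}\right)&\le h^{-s(\theta-\e)}M_{p+s}(h)=h^{\zeta(p+s)-s\theta+s\e+o(1)},\\
\E\left(I_h^p;\,I_h<h^{\theta+\e}\right)&\le h^{s(\theta+\e)}M_{p-s}(h)=h^{\zeta(p-s)+s\theta+s\e+o(1)}.
\end{align*}
If $s$ is small enough, both exponents exceed $\zeta(p)$. So for small $h$ we have $\frac12M_p(h)\le\E(I_h^p;\mathcal E_h)\le h^{p(\theta-\e)}\P(\mathcal E_h)$.
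\end{proof}

\section{Ornstein--Uhlenbeck volatility with arbitrary mean reversion}

From now on we consider \eqref{model} under the following assumptions.
\begin{itemize}
\item[\bf H1] $L$ is a subordinator with drift $m\ge0$ and L\'evy measure $\nu\ne0$.
\item[\bf H2] $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz and $f(0)=0$.
\item[\bf H3] $V_0$, $L$ and $B$ are independent, and $V$ is a stationary nonnegative solution. Its marginal law is $\mu$; uniqueness of $\mu$ is not required.
\end{itemize}
For any starting point $v\ge0$, the process $V-L$ solves an ordinary differential equation with a locally Lipschitz coefficient. So the solution is pathwise unique and nondecreasing in $v$, and it is a strong Markov process. We write $\E_v$ for expectation when $V_0=v$. Since $f\ge0$,
\begin{equation}\label{up}
V_t\le V_s+L_t-L_s\qquad(s\le t).
\end{equation}
Let $\bn(x):=\nu((x,\infty))$ and $\bmu(x):=\mu((x,\infty))$. We say that a function $g$ has \emph{order} $\rho\in\mathbb R$ if $\log g(x)/\log x\to\rho$ as $x\to\infty$. The condition that governs multi-scaling is
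\begin{equation}\label{T}
\bn\text{ has order }-\alpha,\qquad \bmu\text{ has order }-\beta,\qquad \beta>\max(1,\alpha).
\end{equation}
The value $\alpha=0$ is allowed. Under \eqref{T} we set $\bar q:=2\alpha/(1+\alpha-\beta)$ if $\beta<\alpha+1$, and $\bar q:=\infty$ otherwise. Since $\beta>1$, we have $\bar q>2\beta$.

\begin{theorem}\label{main}
Assume H1--H3.
\begin{enumerate}
\item[(1)] If \eqref{T} holds, then \eqref{ms} is a limit for every $q>0$, and
\[
A(q)=\begin{cases}
\dfrac q2&\text{for }0<q\le2\beta,\\[2mm]
\dfrac q2-\dfrac{q/2-\beta}{\beta-\alpha}&\text{for }2\beta<q<\bar q,\\[2mm]
-\infty&\text{for }q>\bar q.
\end{cases}
\]
If $\bar q<\infty$, then $A(\bar q)=1$ when the moment of order $\bar q$ is finite, and $A(\bar q)=-\infty$ otherwise.
\item[(2)] Conversely, suppose that regular multi-scaling occurs. Then either \eqref{T} holds, or $\bn$ has order $0$ and $A(q)=\min(q/2,1)$ whenever $A(q)>-\infty$.
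\end{enumerate}
\end{theorem}

\begin{remark}
The second alternative in (2) is excluded as soon as $L_1$ has a finite moment of some positive order. Regular multi-scaling is then equivalent to \eqref{T}.

Under \eqref{T}, the slope of $A$ drops at $q^*=2\beta$ by $1/(2\beta-2\alpha)\ge1/q^*$. Equality holds exactly when $\alpha=0$, which gives the scaling function of \cite{ACDP}.
\end{remark}

We prepare the proof with two lemmas. The first is a standard truncation estimate.

\begin{lemma}\label{sub}
For $h\le1$, $y\ge1$ and $0<\e<1$,
\[
\P(L_h\ge1)\le Ch,\qquad \P(L_h>y)\le h\,\bn(y^{1-\e})+Ce^{-y^\e}.
\]
Consequently, if $\bn$ has order $-\alpha$ and $\eta>0$ is fixed, then
\begin{equation}\label{Ltail}
\P(L_h>x/2)\le h\,x^{-\alpha+o(1)}\quad\text{as }x\to\infty,\text{ uniformly in }h\in[x^{-1/\eta},1].
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\E(1-e^{-L_h})\le Ch$. For the second, let $b=y^{1-\e}$, and let $L'$ be $L$ with the jumps larger than $b$ removed. Then $\P(L_h\ne L'_h)\le h\bn(b)$. Since $e^u-1\le2u$ on $[0,1]$,
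\[
\log\E\big(e^{L'_h/b}\big)\le m+2\int(z\wedge1)\,\nu(dz),
\]
and Markov's inequality applies. Finally \eqref{Ltail} follows because $\e$ is arbitrary and $e^{-y^\e}$ decays faster than any power.
\end{proof}

The second lemma replaces all information on $f$. Define
\[
U_h(x):=\int_0^h\ind_{\{x<V_t\le2x\}}\,dt,\qquad
\omega_h(x):=\E_{2x}\int_0^h\ind_{\{V_t>x\}}\,dt\ \le h .
\]

\begin{lemma}\label{occ}
For each $p\ge1$ there is $C$ such that, for all $x\ge1$ and $h\le1$,
\begin{align}
\E\left(U_h(x)^p\right)&\le C\,h\,\bmu(x)\,\omega_h(x)^{p-1},\label{o1}\\
\bn(2x)\,\omega_h(x)&\le C\,\bmu(x),\label{o2}\\
h\,\bn(2x)\,\big(x\,\omega_h(x)\big)^p&\le C\,M_p(2h).\label{o3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{o1} we use the argument behind Kac's moment formula \cite{FP}. Write $J=(x,2x]$, $U_t=U_t(x)$ and $\omega=\omega_h(x)$. We have
\[
U_h^p=p\int_0^h\ind_J(V_t)\,(U_h-U_t)^{p-1}dt .
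\]
By the Markov property, under any initial law,
\begin{equation}\label{kac}
\E(U_h^p)\le p\,\E(U_h)\,\sup_{v\in J}\E_v(U_h^{p-1}).
\end{equation}
Monotonicity in the starting point gives $\E_v(U_h)\le\omega$ for $v\in J$. By \eqref{kac} and induction, $\E_v(U_h^n)\le n!\,\omega^n$ for $v\in J$ and all integers $n\ge1$. Jensen's inequality then gives $\E_v(U_h^{p-1})\le C\omega^{p-1}$. In the stationary regime $\E(U_h)\le h\bmu(x)$, so \eqref{kac} yields \eqref{o1}.

Let $T$ be the time of the first jump of $L$ larger than $2x$. It is exponential with rate $\bn(2x)\le\bn(2)$, so $s\bn(2x)\le C\,\P(T\le s)$ for $s\le1$. Since $V_T>2x$, the time spent above $x$ during $[T,T+h]$ has conditional mean at least $\omega$, given the past up to $T$. Therefore
\[
2\bmu(x)=\E\int_0^2\ind_{\{V_t>x\}}dt\ge\P(T\le1)\,\omega,
\qquad M_p(2h)\ge\P(T\le h)\,(x\omega)^p,
\]
where the last bound uses Jensen's inequality. This proves \eqref{o2} and \eqref{o3}.
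\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]\mbox{}

\noindent\textbf{Part 1: sufficiency.}
Let $a:=\beta-\alpha>0$. If $1\le p<\beta$, then $\E(V_0^p)<\infty$. In particular $M_1$ is finite, and so is $M_p$ for $p<1$. Proposition \ref{basic} thus settles all $p<\beta$. Let $p\ge\beta$, and note that $p(1-a)-\alpha$ has the sign of $2p-\bar q$.

\smallskip\noindent\emph{Lower bound.}
By stationarity, H\"older's inequality and \eqref{up},
\[
xh\,\bmu(x)\le\E\Big(I_h;\ \sup_{t\le h}V_t>x\Big)\le M_p(h)^{1/p}\big[\bmu(x/2)+\P(L_h>x/2)\big]^{1-1/p}.
\]
For $x\ge h^{-1/a}$ we have $x^{-\beta}\le hx^{-\alpha}$. By \eqref{Ltail}, the bracket is then at most $hx^{-\alpha+o(1)}$. Hence, as $x\to\infty$,
\[
M_p(h)\ge h\,x^{p(1-a)-\alpha+o(1)},\qquad\text{uniformly in }h\in[x^{-a},1].
\]
If $2p>\bar q$, we let $x\to\infty$ with $h$ fixed and get $M_p(h)=\infty$. In every case, the choice $x=h^{-1/a}$ gives
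\begin{equation}\label{lower}
M_p(h)\ge h^{p-(p-\beta)/a+o(1)} .
\end{equation}
For $2p=\bar q$ this exponent is $1$, and Proposition \ref{basic} gives the claim on $A(\bar q)$.

\smallskip\noindent\emph{Upper bound.}
Let $2p<\bar q$, and take $\delta>0$ with $p(1-a)-\alpha+p\delta<0$. For $x\ge1$ we have $\bmu(x)\le Cx^{-\beta+\delta}$ and, by \eqref{o2}, $\omega_h(x)\le Cx^\delta\min(h,x^{-a})$. So \eqref{o1} gives
\[
x^p\,\E\left(U_h(x)^p\right)\le C\,h\,x^{p-\beta+p\delta}\min(h,x^{-a})^{p-1}.
\]
The right side is a positive power of $x$ for $x\le h^{-1/a}$, and a negative power afterwards. We apply Minkowski's inequality to
\[
I_h\le h+\sum_{k\ge0}2^{k+1}U_h(2^k)
\]
and sum two geometric series. This gives $M_p(h)\le Ch^{p-(p-\beta+p\delta)/a}$. Since $\delta$ can be arbitrarily small, this matches \eqref{lower}.

\medskip\noindent\textbf{Part 2: necessity.}
Let $Q\subset(1,\infty)$ be an open interval on which $\zeta$ is a limit and $1\le\zeta(p)<p$. Since $\zeta$ is concave on $Q$, we can fix $p\in Q$ where it is differentiable. Write $\zeta=\zeta(p)$, and let $\theta,\kappa,\mathcal E_h$ be as in Lemma \ref{tilt}. From $\kappa\ge0$ we get $\theta\le\zeta/p<1$. Define
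\[
\eta:=1-\theta>0,\qquad\alpha:=\frac{\kappa-1}{\eta},\qquad\beta:=\frac\kappa\eta .
\]
The idea is that $\mathcal E_h$ is produced by a burst of volatility of height about $h^{-\eta}$ and duration about $h$. A much longer or much shorter burst would make $M_p$ too large at another time scale.

Below, $\e>0$ is small and $y:=h^{-\eta+\e}$, so that $I_h\ge hy$ on $\mathcal E_h$. Inequalities are meant for all sufficiently small $h$, depending on $\e$. The constants implicit in $O(\e)$ depend only on $p,\zeta,\theta$.

\smallskip\noindent\emph{Step 1: a lower bound on $\bn$.}
Let $H:=h^{1-\delta_1}$, where $\delta_1:=3p\e/(p-\zeta)$. If $\int_H^{H+h}V_t\,dt\ge hy$, then $V_t\ge y$ for some $t\in[H,2H]$. If moreover $L_{2H}\le y/2$, then \eqref{up} gives $V\ge y/2$ on $[0,H]$. By stationarity and Markov's inequality,
\[
\P(\mathcal E_h)\le\P(L_{2H}>y/2)+(Hy/2)^{-p}M_p(H).
\]
The last term equals $h^{\kappa+\delta_1(p-\zeta)-p\e+o(1)}=h^{\kappa+2p\e+o(1)}$, which is negligible by \eqref{PE}. Lemma \ref{sub} now gives $\bn((y/2)^{1-\e})\ge h^{\kappa-1+O(\e)}$. As $h\downarrow0$, the argument of $\bn$ runs through all large numbers. Letting $\e\downarrow0$, we obtain
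\begin{equation}\label{nulow}
\liminf_{x\to\infty}\frac{\log\bn(x)}{\log x}\ge-\alpha .
\end{equation}

\smallskip\noindent\emph{Step 2: the degenerate case.}
Suppose $\zeta(p)=1$. The concave function $\zeta(\cdot)$ then has an interior minimum, so it equals $1$ on $Q$. Thus $\theta=0$, $\kappa=1$ and $\alpha=0$, and \eqref{nulow} shows that $\bn$ has order $0$.

Let $s>1$ with $M_s$ finite. Choose $p_1,p_2\in Q$ and $t\in(0,1)$ with $p_1=ts+(1-t)p_2$. H\"older's inequality $M_{p_1}\le M_s^tM_{p_2}^{1-t}$ gives $M_s(h)\ge h^{1+o(1)}$. Together with Proposition \ref{basic}, this is the second alternative in (2). From now on we assume $\zeta>1$.

\smallskip\noindent\emph{Step 3: the height of the burst.}
Put
\[
\delta_2:=\frac{3p\e}{\zeta-1},\qquad h':=h^{1+\delta_2},\qquad z:=2h^{-\eta-\e-\delta_2}.
\]
We claim that there is a deterministic $x=x(h)\in[y/4,z]$ such that
\begin{equation}\label{block}
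\P\big(U_h(x)\ge h^{1+O(\e)}\big)\ge h^{\kappa+O(\e)} .
\end{equation}
Let $S_0:=0$ and $S_{k+1}:=\inf\{t>S_k:L_t-L_{S_k}\ge1\}$, and fix an integer $n>\kappa+1$. The gaps $S_{k+1}-S_k$ are independent and identically distributed, so $\P(S_n\le h)\le(Ch)^n$ by Lemma \ref{sub}.

Next let $Y:=\sup_{s\le h}\int_s^{s+h'}V_t\,dt$. Each interval $[s,s+h']$ with $s\le h$ lies in some $[jh',(j+2)h']$ with $0\le j\le h/h'$. Hence $\E(Y^p)\le2h^{-\delta_2}M_p(2h')$, and
\[
\P\Big(Y>\frac{hy}{4n}\Big)\le h^{\kappa+\delta_2(\zeta-1)-p\e+o(1)}=h^{\kappa+2p\e+o(1)} .
\]
By \eqref{PE}, the event
\[
\mathcal F_h:=\mathcal E_h\cap\{S_n>h\}\cap\{Y\le hy/(4n)\}
\]
therefore has probability at least $h^{\kappa+p\e+o(1)}$.

We now work on $\mathcal F_h$. By \eqref{up}, $V_t\le V_s+1$ whenever $S_k\le s\le t<S_{k+1}$. If $t\le h$ and $S_k+h'\le t<S_{k+1}$, averaging over $s\in[S_k,S_k+h']$ gives
\[
V_t\le1+I_h/h'\le z .
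\]
So the set $\{t\le h:V_t>z\}$ is covered by at most $n$ intervals $[S_k,S_k+h']$ with $S_k\le h$. It contributes at most $nY\le hy/4$ to $I_h$. The set $\{t\le h:V_t\le y/4\}$ also contributes at most $hy/4$. Since $I_h\ge hy$,
\[
\int_0^hV_t\,\ind_{\{y/4<V_t\le z\}}\,dt\ge hy/2 .
\]
Cover $(y/4,z]$ by $\ell=O(\log(1/h))$ intervals $(x,2x]$ with $x\in[y/4,z]$. On $\mathcal F_h$, one of them has $U_h(x)\ge hy/(4\ell z)=h^{1+O(\e)}$. Hence some fixed one has this property with probability at least $\P(\mathcal F_h)/\ell$. This proves \eqref{block}.

\smallskip\noindent\emph{Step 4: a lower bound on $\bmu$ and an upper bound on $\bn$.}
Let $x$ be as in \eqref{block}. Since $\E(U_h(x))\le h\bmu(x)$,
\[
\bmu(y/4)\ge\bmu(x)\ge h^{\kappa+O(\e)} .
\]
Next we use \eqref{o1} with the large exponent $1+1/\e$. For every $u>0$ it gives
\[
u^{1+1/\e}\,\P(U_h(x)\ge u)\le C_\e\,\omega_h(x)^{1/\e}.
\]
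Raising this to the power $\e$ and using \eqref{block}, we get $\omega_h(x)\ge h^{1+O(\e)}$. Thus $x\,\omega_h(x)\ge h^{\theta+O(\e)}$, and \eqref{o3} yields
\[
\bn(2z)\le\bn(2x)\le h^{\zeta-1-p\theta+O(\e)}=h^{\kappa-1+O(\e)} .
\]
Both $y/4$ and $2z$ are of the form $h^{-\eta+O(\e)}$ and run through all large numbers. Letting $\e\downarrow0$ and recalling \eqref{nulow}, we find that $\bn$ has order $-\alpha$, and that $\liminf_{x\to\infty}\log\bmu(x)/\log x\ge-\beta$.

\smallskip\noindent\emph{Step 5: conclusion.}
Now take $x=h^{-\eta}$. If $V_h>x$ and $L_h\le x/2$, then $I_h\ge hx/2$ by \eqref{up}. Using \eqref{Ltail},
\[
\bmu(x)\le(hx/2)^{-p}M_p(h)+\P(L_h>x/2)\le h^{\kappa+o(1)}=x^{-\beta+o(1)} .
\]
So $\bmu$ has order $-\beta$, and $\beta-\alpha=1/\eta>0$.

It remains to check that $\beta>1$, that is, $\kappa>\eta$. Since $\bn$ is nonincreasing, $\alpha\ge0$ and so $\kappa\ge1$. If $\theta>0$, then $\eta<1\le\kappa$. If $\theta\le0$, then $\kappa-\eta=\zeta-1-(p-1)\theta>0$. This proves \eqref{T}.
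\end{proof}

\section{Monotone mean reversion}

If $f$ is bounded, then $V_t\ge V_0-t\sup f$. Finiteness of $M_p$ then implies $\E(V_0^p)<\infty$, and Proposition \ref{basic} excludes multi-scaling. In this section we therefore add to H1--H3 the assumption
\begin{itemize}
\item[\bf H4] $f$ is nondecreasing and unbounded.
\end{itemize}
Let $\phi_t(x)$ be the solution of $\dot\phi=-f(\phi)$ with $\phi_0=x$, and let $\Phi_h(x):=\int_0^h\phi_t(x)\,dt$. Fix $r\ge1$ with $f(r)>0$, and define
\[
K_p(h):=\int_r^\infty\Phi_h(x)^p\,\frac{\bn(x)}{f(x)}\,dx,\qquad
N_p(h):=\int_0^h\!\int_{(r,\infty)}\Phi_s(x)^p\,\nu(dx)\,ds .
\]
These are the contributions of one large jump before time $0$ and of one large jump during $[0,h]$. They depend only on $f$ and $\nu$.

\begin{theorem}\label{exact}
Assume H1--H4, and let $p>0$ and $h\le1$.
\begin{enumerate}
\item[(1)] $M_p(h)$ is finite if and only if $K_p(h)+N_p(h)$ is finite. Also, $\E(V_0^p)$ is finite if and only if $\int_r^\infty x^p\,\bn(x)/f(x)\,dx$ is finite.
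\item[(2)] If $M_p$ is finite, then as $h\downarrow0$
\[
M_p(h)\sim\begin{cases}h^p\,\E(V_0^p)&\text{if }\E(V_0^p)<\infty,\\ K_p(h)+N_p(h)&\text{if }\E(V_0^p)=\infty .\end{cases}
\]
\end{enumerate}
\end{theorem}

By \eqref{gauss}, this gives the exact asymptotics of $\E(|X_{t+h}-X_t|^q)$ for all $q>0$. For the proof we first show that, against test functions of moderate growth, $\mu$ behaves at infinity like the density $\bn/f$. This takes the place of the tail theorem of \cite{SG}, which requires regular variation.

\begin{lemma}\label{stat}
For every $k>0$ and $\e\in(0,1)$ there is $C$ with the following property. Let $G:[0,\infty)\to[0,\infty)$ be nondecreasing, with $G(\lambda x)\le\lambda^kG(x)$ for all $x\ge0$ and $\lambda\ge1$. Then
\[
(1-\e)\int_r^\infty\frac{G\bn}f\,dx-CG(r)\le\E\,G(V_0)\le(1+\e)\int_r^\infty\frac{G\bn}f\,dx+CG(r).
\]
Moreover $\bmu(R)\ge\frac12\int_R^\infty\bn/f\,dx$ for all large $R$.
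\end{lemma}

\begin{proof}
We start from the balance equation of storage theory \cite{HR,BRT}:
\begin{equation}\label{bal}
\int gf\,d\mu=m\int g\,d\mu+\int\mu(dy)\int_0^\infty g(y+z)\,\bn(z)\,dz .
\end{equation}
For $g\ge0$ continuous with compact support, it follows by applying the change of variables formula to $\int_0^{V_t}g$ and taking expectations. Both sides define locally finite measures, so \eqref{bal} holds for all measurable $g\ge0$. We take $g=(G/f)\ind_{(R,\infty)}$ with $R\ge2r$.

Keeping only $y\le R$ in \eqref{bal}, and using $\bn(z)\ge\bn(y+z)$, we get
\[
\int_{(R,\infty)}G\,d\mu\ge\mu([0,R])\int_R^\infty\frac{G\bn}f\,dx .
\]
Since $G\le(R/r)^kG(r)$ on $[0,R]$, a large $R$ gives the lower bound. The choice $G=1$ gives the last claim, and shows that $\int_r^\infty\bn/f\,dx<\infty$.

For the upper bound we may assume that $G$ is bounded, because $G\wedge n$ satisfies the same hypotheses. Fix $\delta\in(0,1)$ and let $y+z>R$. If $z>y/\delta$, then $z>r$ and $g(y+z)\le(1+\delta)^kG(z)/f(z)$. Otherwise $g(y+z)\le(1+1/\delta)^kG(y)/f(z\vee R)$. So \eqref{bal} gives
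\[
\E\,G(V_0)\le G(R)+(1+\delta)^k\int_r^\infty\frac{G\bn}f\,dx
+\left[\frac m{f(R)}+\Big(1+\frac1\delta\Big)^k\int_0^\infty\frac{\bn(z)\,dz}{f(z\vee R)}\right]\E\,G(V_0).
\]
The bracket does not depend on $G$, and it tends to $0$ as $R\to\infty$ by dominated convergence. Choose $\delta$ small, then $R$ large, and move the last term to the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]\mbox{}

\noindent\emph{Step 1: properties of the flow.}
The function $\Phi_h(x)$ is nondecreasing in both variables and concave in $h$, and $\Phi_h(x)/h\uparrow x$ as $h\downarrow0$. Concavity gives $\Phi_s\ge(s/h)\Phi_h$ for $s\le h$, so
\begin{equation}\label{Nlow}
h\int_{(r,\infty)}\Phi_h^p\,d\nu\le(p+1)N_p(h).
\end{equation}
For $\lambda\ge1$, the function $u(t)=\lambda\phi_{t/\lambda}(x)$ satisfies $\dot u=-f(u/\lambda)\ge-f(u)$. Hence $u(t)\ge\phi_t(\lambda x)$, and integration gives
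\begin{equation}\label{doub}
\Phi_h(\lambda x)\le\lambda^2\Phi_{h/\lambda}(x)\le\lambda^2\Phi_h(x).
\end{equation}

We also need a comparison. Let $\tilde V$ solve the equation with $\tilde V_0=V_0$ and an input $\tilde L$ such that $\tilde L$ and $L-\tilde L$ are nondecreasing. Then
\begin{equation}\label{comp}
0\le V_t-\tilde V_t\le L_t-\tilde L_t .
\end{equation}
Indeed, $V-\tilde V$ has no negative jumps and is nondecreasing while negative, so it stays nonnegative. Then $f(V)\ge f(\tilde V)$, which gives the second inequality.

\smallskip\noindent\emph{Step 2: reduction to one jump.}
Let $D(h):=\E(\Phi_h(V_0)^p)$. We show that $M_p(h)$ and $D(h)+N_p(h)$ are finite together, and that in this case
\begin{equation}\label{DN}
M_p(h)\sim D(h)+N_p(h).
\end{equation}
As in \cite{DP}, we split according to the number of jumps. Let $n$ be the number of jumps larger than $r$ in $[0,h]$, and let $\xi_1,\dots,\xi_n$ be their sizes. When $n=1$, let $T$ be the jump time.

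By \eqref{comp}, $I_h\ge\Phi_h(V_0)$ if $n=0$, and $I_h\ge\Phi_{h-T}(\xi_1)$ if $n=1$. Hence
\[
M_p(h)\ge e^{-h\bn(r)}\big(D(h)+N_p(h)\big).
\]

For the upper bound, let $\tilde L$ consist of the jumps of $L$ larger than $r$, and let $\tilde I_h=\int_0^h\tilde V_t\,dt$. Fix $\delta>0$. We use \eqref{doub} together with the inequality $u+v\le\max\{(1+\delta)u,(1+1/\delta)v\}$. This gives
\[
\begin{array}{ll}
\tilde I_h=\Phi_h(V_0)&\text{if }n=0,\\[1mm]
\tilde I_h\le\Phi_h(V_0)+\Phi_{h-T}(V_0+\xi_1)\le(1+\delta)^2\Phi_{h-T}(\xi_1)+C_\delta\Phi_h(V_0)&\text{if }n=1,\\[1mm]
\tilde I_h\le(n+1)\Phi_h\big(V_0+\sum_i\xi_i\big)\le(n+1)^3\,\Phi_h\big(\max\{V_0,\xi_1,\dots,\xi_n\}\big)&\text{if }n\ge2 .
\end{array}
\]
The first two cases contribute at most $(1+C_\delta h)D(h)+(1+\delta)^{3p}N_p(h)$ to $\E(\tilde I_h^p)$. Since $n$ is Poisson with mean $h\bn(r)$, the third contributes at most
\[
Ch^2\Big(D(h)+\int_{(r,\infty)}\Phi_h^p\,d\nu\Big)\le Ch\big(D(h)+N_p(h)\big),
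\]
by \eqref{Nlow}. Finally \eqref{comp} gives $I_h\le\tilde I_h+h(L_h-\tilde L_h)$. Therefore
\[
M_p(h)\le(1+\delta)^{4p}(1+C_\delta h)\big(D(h)+N_p(h)\big)+C_\delta h^p\,\E\big((L_h-\tilde L_h)^p\big).
\]
The subordinator $L-\tilde L$ has bounded jumps, hence moments of all orders. So the last term is finite, and it is $o(h^p)$ by dominated convergence. Since $h^{-p}D(h)\uparrow\E(V_0^p)>0$, this proves \eqref{DN}.

\smallskip\noindent\emph{Step 3: the stationary term.}
By \eqref{doub}, Lemma \ref{stat} applies to $G=\Phi_h^p$ with $k=2p$, and $G(r)\le(rh)^p$. Thus
\[
(1-\e)K_p(h)-C_\e h^p\le D(h)\le(1+\e)K_p(h)+C_\e h^p .
\]
This and Lemma \ref{stat} for $G(x)=x^p$ prove (1).

If $\E(V_0^p)=\infty$, then $h^{-p}D(h)\to\infty$. So $D(h)\sim K_p(h)$, and (2) follows from \eqref{DN}. Let now $\E(V_0^p)<\infty$. For $p\ge1$, (2) is contained in Proposition \ref{basic}. For $p<1$ it follows from \eqref{DN}, since $N_p(h)\le hN_p(1)=o(h^p)$.
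\end{proof}

We can now express \eqref{T} through the data of the model. The result shows that the hypotheses of \cite{DP} become necessary, outside the degenerate case, once regular variation is weakened to the existence of an order and $\alpha=0$ is allowed.

\begin{corollary}\label{iff}
Assume H1--H4. Condition \eqref{T} holds if and only if $\bn$ has an order $-\alpha$ and $f$ has an order $\gamma$, with $\gamma>1$ and $\alpha+\gamma>2$. In that case $\beta=\alpha+\gamma-1$.
\end{corollary}

\begin{proof}
Let $\bn$ have order $-\alpha$, and let $\beta$ and $\gamma$ be related by $\beta=\alpha+\gamma-1$. Then $\beta>\max(1,\alpha)$ is equivalent to $\gamma>1$ and $\alpha+\gamma>2$. Lemma \ref{stat} with $G(y)=\min(y/x,1)^{\beta+1}$ gives, for large $x$,
\begin{equation}\label{mub}
\frac{x\,\bn(2x)}{2f(2x)}\le\bmu(x)\le Cx^{-\beta-1}+2\int_r^\infty\min(y/x,1)^{\beta+1}\frac{\bn(y)}{f(y)}\,dy .
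\end{equation}
If $f$ has order $\gamma$, both bounds have order $-\beta$.

Conversely, let $\bmu$ have order $-\beta$. The first inequality in \eqref{mub} gives $f(y)\ge y^{\gamma+o(1)}$. Suppose that $f(u)\ge u^{\gamma+2\e}$ for some $\e\in(0,1)$ and arbitrarily large $u$. Define $\rho>1$ by $\rho^2(\gamma+\e)=\gamma+2\e$. By monotonicity, $f(y)\ge y^{\gamma+\e}$ on $[u,u^{\rho^2}]$.

Take $x=u^\rho$ in \eqref{mub}. The ranges $y<u$, $u\le y\le u^{\rho^2}$ and $y>u^{\rho^2}$ contribute at most
\[
x^{-\beta-1+1/\rho+o(1)},\qquad x^{-\beta-\e+o(1)},\qquad x^{-\rho\beta+o(1)}
\]
respectively. This contradicts the order of $\bmu$, so $f$ has order $\gamma$.
\end{proof}

\begin{remark}
The ``if'' part does not need monotonicity. The lower bounds in Lemma \ref{stat} do not use it. The upper bound holds, with the same proof, if $f$ is replaced by $\inf_{y\ge x}f(y)$, which also has order $\gamma$. So the formula of \cite{DP} holds for every $f$ of order $\gamma$ and every $\bn$ of order $-\alpha$, provided $\gamma>1$ and $\alpha+\gamma>2$.
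\end{remark}

Next we make Theorem \ref{exact} explicit under the hypotheses of \cite{DP}. Statements (1) and (2) below are the counterparts for \eqref{model} of the asymptotics found in \cite{ACDP} for infinite jumps.

\begin{corollary}\label{RV}
Assume H1--H4. Let $f$ and $\bn$ be regularly varying with indices $\gamma>1$ and $-\alpha<0$, where $\alpha+\gamma>2$. Put $a=\gamma-1$ and $\beta=\alpha+a$. For small $h$, let $x_h\ge r$ solve $hf(x_h)=x_h$. Then the following hold as $h\downarrow0$.
\begin{enumerate}
\item[(1)] If $\beta<p<\bar q/2$, then, with $\psi(y):=\int_0^1(y^{-a}+at)^{-1/a}dt$,
\[
M_p(h)\sim h^{p+1}x_h^p\,\bn(x_h)\int_0^\infty\psi(y)^p\Big(y^{-a}+\frac\alpha{A(2p)}\Big)\frac{dy}{y^{\alpha+1}} .
\]
\item[(2)] If $p=\beta$ and $\E(V_0^\beta)=\infty$, then $\displaystyle M_p(h)\sim h^\beta\int_r^{x_h}\frac{x^\beta\,\bn(x)}{f(x)}\,dx$.
\item[(3)] If $\gamma<2$ and $p=\bar q/2=\alpha/(2-\gamma)$, then
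\[
M_p(h)\sim h\int_{(x_h,\infty)}\Big(\frac{x^2}{(2-\gamma)f(x)}\Big)^p\nu(dx),
\]
the two sides being finite or infinite together.
\end{enumerate}
\end{corollary}

For instance, if $f(x)\sim c_1x^\gamma$ and $\bn(x)\sim c_2x^{-\alpha}$, then $M_\beta(h)\sim\frac{c_2}{c_1(\gamma-1)}\,h^\beta\log(1/h)$.

\begin{proof}
We use two classical facts \cite[Theorems 1.5.6 and 1.5.11]{BGT}. Let $g$ be regularly varying with index $\rho$, and locally bounded away from $0$ and $\infty$ on $[r,\infty)$.
\begin{itemize}
\item Potter's bound: for $\delta>0$, $g(xy)/g(x)\le C_\delta\max(y^{\rho-\delta},y^{\rho+\delta})$ whenever $x,xy\ge r$.
\item Karamata's theorem: $xg(x)/\int_r^xg\to\rho+1$ if $\rho\ge-1$, and $xg(x)/\int_x^\infty g\to-\rho-1$ if $\rho<-1$.
\end{itemize}
In all three cases $\E(V_0^p)=\infty$, so we have to evaluate $K_p+N_p$. Note that $x_h\to\infty$. Put
\[
R_h:=h^{p+1}x_h^p\,\bn(x_h),\qquad\psi^h_s(y):=\frac{\Phi_{hs}(x_hy)}{hx_h},\qquad\nu_h((y,\infty)):=\frac{\bn(x_hy)}{\bn(x_h)} .
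\]
A change of variables gives
\begin{equation}\label{resc}
\begin{split}
\frac{K_p(h)}{R_h}&=\int_{r/x_h}^\infty\psi_1^h(y)^p\,\frac{\bn(x_hy)f(x_h)}{\bn(x_h)f(x_hy)}\,dy,\\
\frac{N_p(h)}{R_h}&=\int_0^1\!\int_{(r/x_h,\infty)}\psi_s^h(y)^p\,\nu_h(dy)\,ds .
\end{split}
\end{equation}
The function $u(t)=\phi_{ht}(x_hy)/x_h$ solves $\dot u=-f(x_hu)/f(x_h)$. By monotonicity, the right side converges to $-u^\gamma$ locally uniformly on $[0,\infty)$. By Gronwall's lemma, locally uniformly in $(s,y)$,
\[
\psi_s^h(y)\to\int_0^s(y^{-a}+at)^{-1/a}dt=s^{1-1/a}\,\psi(s^{1/a}y).
\]
Also, $\nu_h$ converges vaguely on $(0,\infty)$ to $\alpha y^{-\alpha-1}dy$.

For $s\le1$ we have $\psi^h_s(y)\le y$. For $x\ge x_h$ we have $\Phi_h(x)\le hx_h+\int_{x_h}^xv\,dv/f(v)$, so Potter's bound gives $\psi_s^h(y)\le C_\delta\,y^{(1-a)^++\delta}$ for $y\ge1$. We insert these estimates in \eqref{resc} and apply Potter's bound on dyadic intervals. Uniformly in $h$, we find that:
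\begin{itemize}
\item small $y$ are negligible in $K_p/R_h$ if $p>\beta$, and in $N_p/R_h$ if $p>\alpha$;
\item large $y$ are negligible in $K_p/R_h$ if $p(1-a)^+<\beta$, and in $N_p/R_h$ if $p(1-a)^+<\alpha$.
\end{itemize}

\noindent\emph{Case $\beta<p<\bar q/2$.}
All four conditions hold, so we can pass to the limit in \eqref{resc}. In the second integral we substitute $y\mapsto s^{-1/a}y$. This produces the factor $\int_0^1s^{A(2p)-1}ds=1/A(2p)$, and (1) follows.

\smallskip\noindent\emph{Case $p=\beta$.}
Both $N_p(h)$ and the part of $K_p(h)$ with $x>x_h$ are $O(R_h)$. Since $h(x-hf(x))\le\Phi_h(x)\le hx$,
\[
0\le\int_r^{x_h}\big[(hx)^p-\Phi_h(x)^p\big]\frac{\bn(x)}{f(x)}\,dx\le p\,h^{p+1}\int_r^{x_h}x^{p-1}\bn(x)\,dx=O(R_h).
\]
Moreover $R_h=h^px_h^{p+1}\bn(x_h)/f(x_h)$. By Karamata's theorem with $\rho=-1$, this is negligible compared with $h^p\int_r^{x_h}x^p\bn/f\,dx$. This gives (2).

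\smallskip\noindent\emph{Case $p=\bar q/2$.}
Now $K_p(h)=O(R_h)$. For each fixed $b$, the part of $N_p(h)$ with $x\le bx_h$ is also $O(R_h)$. Let
\[
g(x):=\int_r^x\frac{v\,dv}{f(v)}\sim\frac{x^2}{(2-\gamma)f(x)} .
\]
Then $\Phi_s(x)\le hr+g(x)$ for $s\le h$ and $x\ge r$.

Fix $\e>0$. From any higher point, the flow reaches $b_0x_h$ within time $\int_{b_0x_h}^\infty dv/f(v)\sim hb_0^{-a}/a$. This is less than $\e h$ if $b_0$ is large. So for $s\ge\e h$ and $x\ge bx_h$, with $b$ large enough,
\[
\Phi_s(x)\ge g(x)-g(b_0x_h)\ge(1-\e)g(x).
\]
Since $R_h$ is comparable to $h\,g(x_h)^p\,\bn(x_h)$, we obtain
\[
N_p(h)=(1+O(\e))\,h\int_{(x_h,\infty)}g^p\,d\nu+O_\e(R_h).
\]
The last term is negligible, because vague convergence gives
\[
\liminf_{h\downarrow0}\frac{\int_{(x_h,\infty)}g^p\,d\nu}{g(x_h)^p\,\bn(x_h)}\ge\int_1^\infty y^{\alpha}\,\alpha y^{-\alpha-1}dy=\infty .
\]
This proves (3).
\end{proof}

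Our last example shows that Theorem \ref{main}(2) fails without the existence of the limit, and that its degenerate alternative does occur.

\begin{example}
Let $f(x)=x^2$ and $m=0$, and let $\nu$ be finite. If there is no jump in $(t-s,t]$, then $V_t\le1/s$. So the laws of $V_t$, $t\ge1$, are tight, and a stationary solution exists by the Krylov--Bogolyubov argument. Here $\Phi_h(x)=\log(1+hx)$, and we take $r=1$.

\smallskip\noindent(a) Let $\nu=\sum_{k\ge0}u_k^{-\alpha}\delta_{u_k}$, where $u_k=\exp(\rho^k)$, $\rho>1$ and $\alpha>0$. Let $p>1+\alpha$, so that $\E(V_0^p)=\infty$ by Theorem \ref{exact}. Up to constant factors, a unit atom at $u\ge e$ contributes to $K_p(h)+N_p(h)$ the amount $h^pu^{p-1}$ if $hu\le1$, and $h\log^p(1+hu)$ otherwise. For $h=u_k^{-s}$ with $1\le s<\rho$, Theorem \ref{exact} therefore gives
\[
\frac{\log M_p(h)}{\log h}=\min\Big\{p-\frac{p-1-\alpha}s,\ 1+\frac{\alpha\rho}s\Big\}+o(1).
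\]
The $\liminf$ is $1+\alpha$. Maximizing over $s$, we find that the $\limsup$ is
\[
A(2p)=1+\frac{\alpha\rho\,(p-1)}{p-1+\alpha(\rho-1)} ,
\]
which is strictly concave and smaller than $p$.

\smallskip\noindent(b) Let $\bn(x)=(\log x)^{-2}$ for large $x$. For $1<p<2$, both $K_p$ and $N_p$ are finite, and $N_p(h)\ge c\,h\,\bn(1/h)$ for some $c>0$. By Theorem \ref{exact} and Proposition \ref{basic}, \eqref{ms} is a limit equal to $1$ for $2<q<4$.
\end{example}

\end{document}
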